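\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\LC}{\mathcal L_{\mathcal C}}
\newcommand{\VC}{\mathcal V_{\mathcal C}}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Multiview Ideals of Lines and Flats}
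\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the prime ideal of the line multiview variety for every arrangement of pinhole cameras. For distinct centers it is minimally generated by the $3\times3$ minors of the matrix of back-projected planes and one quartic for every four collinear centers. This is the first case of a theorem on $k$-flats in $\PP^N$. For every pinhole arrangement we give explicit multilinear generators that involve at most $2k+2$ views each, and this number is optimal for all $1\le k\le N-2$. We also prove that the incidence conditions alone always generate a radical ideal, and we find its components. The pinhole assumption cannot be dropped: line multiview varieties of cameras $\PP^N\dashrightarrow\PP^2$ can require equations of degree exponential in $N$.
\end{abstract}

\section*{Introduction}

To reconstruct a scene from photographs, one has to decide which features in different images come from the same object in space. When the cameras are known, the consistent tuples of features fill a dense subset of an algebraic variety, called a \emph{multiview variety}. Its ideal is the complete list of polynomial constraints on such tuples. Classical members of this list are the epipolar and trifocal constraints \cite{HZ04}.

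For point features the ideal is well understood. Aholt, Sturmfels and Thomas \cite{AST13} found a universal Gr\"obner basis for generic pinhole cameras $\PP^3\dashrightarrow\PP^2$. Agarwal, Pryhuber and Thomas \cite{APT21} showed that constraints in two and three views generate the ideal as soon as the centers are distinct. Arbitrary linear projections of points are treated by Li \cite{Li18} and by Conca, De Negri and Gorla \cite{CDG18}.

For line features the position of the centers matters more. Let $\mathcal C=(C_1,\dots,C_m)$ be $3\times 4$ camera matrices with distinct centers, and let $\LC\subseteq(\PP^2)^m$ be the closure of the set of tuples $\ell=(\ell_1,\dots,\ell_m)$ of images of a line in $\PP^3$. Extending Kileel's description for three views \cite{Kil17}, Breiding, Rydell, Shehu and Torres \cite[Theorem 2.5]{BRST23} proved that $\LC$ is the zero set of the $3\times3$ minors of
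$$M(\ell)=\begin{bmatrix}C_1^T\ell_1&\cdots&C_m^T\ell_m\end{bmatrix}$$
exactly when no four centers are collinear. For all other arrangements they described $\LC$ as a set, by conditions on families of transversals \cite[Theorem 2.6]{BRST23}. Breiding, Duff, Gustafsson, Rydell and Shehu \cite{BDGRS24} turned these conditions into explicit set-theoretic equations. They also found the ideal in the two extreme cases, where no four centers are collinear and where all of them are. This leaves out mixed arrangements, such as a grid of cameras. Rydell \cite{Ryd23} introduced multiview varieties of $k$-flats in $\PP^N$, computed their dimensions, and gave necessary conditions for membership.

We find the ideal for all pinhole arrangements and all $1\le k\le N-2$. For lines in $\PP^3$ and distinct centers, Theorem~\ref{thm:lines} states that
$$\II(\LC)=\langle\, 3\times3\text{ minors of }M(\ell)\,\rangle+\langle\, Q_I\mid I\text{ indexes four collinear centers}\,\rangle,$$
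where the quartic $Q_I$ equates two cross-ratios, and that these generators are minimal. The general result is Theorem~\ref{thm:main}, which makes no assumption on the centers. It implies that constraints in $2k+2$ views generate the ideal, however large $N$ is, and we show that fewer views do not suffice. Theorem~\ref{thm:incidence} extends the criterion ``no four centers are collinear'' to all dimensions and lists the extra components that appear when it fails. One might hope for a similar description when the centers have positive dimension. Theorem~\ref{thm:universal} rules this out, even for lines.

The proof exchanges the roles of cameras and scene. We write the unknown flat as the kernel of a matrix $B$, and regard $B$ as a camera that takes a picture of the centers. This problem is linear in $B$, so the determinantal equations of \cite{Li18} apply to it. The varieties that arise are the matrix orbit closures of Berget and Fink, and our matrices $A_I$ are those of \cite[Section 4]{BF18}. We then return to the multiview variety by taking invariants of a general linear group.

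Section~\ref{sec:prelim} collects the tools from invariant theory and commutative algebra. In Section~\ref{sec:main} we state and prove the results on pinhole cameras. Section~\ref{sec:universal} treats cameras with larger centers.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. We fix integers $1\le k\le N-2$ and put
$$V:=\CC^{N+1},\qquad q:=N-k\ge 2,\qquad p:=q-1 .$$
A \emph{$k$-flat} is a $k$-dimensional linear subspace of $\PP^N$, and $\GG(k,N)$ is the Grassmannian of $k$-flats. We use the same letter for a flat $E$ and for the subspace of $V$ above it, and $\rk E$ is the dimension of that subspace. Thus the empty flat has rank $0$. The multihomogeneous ideal of a variety $X$ is $\II(X)$.

\subsection{Flats and alternating forms}

A $(k+1)$-flat $H\subset\PP^N$ is cut out by $p$ linear forms $u_1,\dots,u_p$. We represent it by the alternating $p$-form $h=u_1\wedge\dots\wedge u_p$ on $V$. Forms of this shape are called \emph{decomposable}. A vector $v$ lies in $H$ if and only if it annihilates $h$, that is, $h(v,\cdot,\dots,\cdot)=0$.

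Every $p$-form on $\CC^q$ is decomposable, and it equals $\det[y,\cdot,\dots,\cdot]$ for a unique $y\in\CC^q$. For a matrix $S\in\CC^{(N+1)\times q}$ we may therefore define $y_S(h)\in\CC^q$ by
\begin{equation}\label{eq:yS}
\det[y_S(h),w_1,\dots,w_p]=h(Sw_1,\dots,Sw_p)\qquad\text{for all }w_1,\dots,w_p\in\CC^q.
\end{equation}
This vector is linear in $h$. If $S$ has rank $q$ and its column span meets $H$ in a single point, then this point is $S\,y_S(h)$. We will also use the following identity for the adjugate of a $q\times q$ matrix $g$:
\begin{equation}\label{eq:adj}
\det[y,gw_1,\dots,gw_p]=\det[\adj(g)\,y,w_1,\dots,w_p].
\end{equation}
It is clear for invertible $g$, and follows in general by continuity.

\subsection{Covariants}

Let $1\le a\le N+1$. A finite-dimensional representation $\rho$ of $\GL_a$ on a space $\UU$ is \emph{polynomial} if the entries of $\rho(g)$ are polynomials in $g$. Then $\rho(g)$ is defined for singular $g$ as well. Let
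$$\Cov(\UU):=(\CC[B]\otimes\UU)^{\GL_a},\qquad B\in\CC^{a\times(N+1)},$$
be the space of polynomial maps $\Phi$ with values in $\UU$ such that $\Phi(gB)=\rho(g)\Phi(B)$.

We need three standard facts; see \cite{Pro07}. Rational representations of $\GL_a$ and of products of special linear groups are completely reducible, so taking invariants is exact. Every polynomial representation is a direct sum of summands of tensor powers of $\CC^a$. Finally, by Cauchy's formula, if $\UU$ is polynomial and irreducible, then $\Cov(\UU)$ is an irreducible representation of $\GL(V)$. The next lemma is a form of the first fundamental theorem of invariant theory.

\begin{lemma}\label{le:cov}
Let $\UU$ and $\UU'$ be polynomial representations of $\GL_a$.
\begin{enumerate}
\item $\Cov(\UU)$ is spanned by the maps $B\mapsto\rho(BS)u$ with $S\in\CC^{(N+1)\times a}$ and $u\in\UU$.
\item $\Cov(\UU\otimes\UU')$ is spanned by the products $\Phi\otimes\Phi'$ with $\Phi\in\Cov(\UU)$ and $\Phi'\in\Cov(\UU')$.
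\item Let $0\le j<a$. Every $\SL_a$-equivariant polynomial map $\CC^{a\times(N+1)}\to\bigwedge^j\CC^a$ is a combination of the maps $B\mapsto Bv_1\wedge\dots\wedge Bv_j$, with coefficients that are polynomials in the maximal minors of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1 we may assume that $\UU$ is irreducible. The given maps span a nonzero $\GL(V)$-stable subspace of $\Cov(\UU)$, hence all of it. In particular, the covariants of a tensor power of $\CC^a$ are spanned by the maps $B\mapsto Bv_1\otimes\dots\otimes Bv_b$. This proves item 2 for tensor powers, and the statement passes to summands and direct sums.

For item 3, take a nonzero equivariant map that is homogeneous of degree $d$. The action of the center of $\SL_a$ shows that $d=j+ab$ for an integer $b\ge0$. The map then lies in $\Cov(\bigwedge^j\CC^a\otimes\det^b)$, and item 1 applies.
\end{proof}

\subsection{Determinantal ideals}

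We write $I_t(U)$ for the ideal of $t\times t$ minors of a matrix $U$.

\begin{lemma}\label{le:minors}
Let $U$ be a matrix of variables and let $U_1$ consist of its first $p$ rows. Then $I_{p+2}(U)$ is prime, and $I_{p+2}(U)\cap I_p(U_1)$ is generated by the minors of size $p+2$ that use all rows of $U_1$.
\end{lemma}

\begin{proof}
Primality is classical \cite[Chapter 2]{BV88}. The ring $\CC[U]$ is an algebra with straightening law on the poset of minors \cite[Chapter 4]{BV88}. In such an algebra, the ideals generated by two downward closed subsets intersect in the ideal generated by the intersection of the subsets \cite[Chapter 5]{BV88}. Apply this to the minors of size at least $p+2$ and to the minors that use all rows of $U_1$. Laplace expansion then reduces the size to $p+2$.
\end{proof}

Now let $W,W_1,\dots,W_m$ be finite-dimensional vector spaces with linear maps $W_i\to W$, $w\mapsto\bar w$. They induce a ring homomorphism
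$$\varphi:\Sym(W_1\oplus\dots\oplus W_m)\to\Sym(W).$$
A \emph{relation} on a nonempty set $I\subseteq\{1,\dots,m\}$ is a row $(w_i)_{i\in I}$ with $w_i\in W_i$ and $\sum_{i\in I}\bar w_i=0$. A \emph{focal determinant} on $I$ is the determinant of a square matrix whose rows are relations on $I$. Let $\mathfrak d$ be the ideal generated by all focal determinants.

The next lemma restates the known determinantal description of point multiview ideals; see \cite{Li18,CDG18}. The one after it can also be derived from the theory of Cartwright--Sturmfels ideals used in \cite{CDG18}. We include short direct proofs of both.

\begin{lemma}\label{le:focal}
A multihomogeneous polynomial $f$ satisfies $\varphi(f)=0$ if and only if $f\in\mathfrak d$.
\end{lemma}

\begin{proof}
After applying $\varphi$, the columns of a focal determinant sum to zero. Hence $\varphi(\mathfrak d)=0$. For the converse we use induction on $\dim W$, and then on $\deg f$. We may assume that $f$ has positive degree in $W_1$. If $\bar W_1=0$, then $W_1\subseteq\mathfrak d$ and we are done. Otherwise put $\bar W_I:=\sum_{i\in I}\bar W_i$. Choose $w\in W_1$ such that $\bar w\ne0$ and such that $\bar w\in\bar W_I$ only if $\bar W_1\subseteq\bar W_I$.

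By induction, $f$ is a multihomogeneous combination of focal determinants $D'$ for the maps $W_i\to W/\CC\bar w$. Let $D'$ be one of them, on the set $I$. The images of the entries in its $j$-th row sum to $b_j\bar w$ for some $b_j\in\CC$. There are three cases.

If $1\in I$, we subtract $b_jw$ from the $j$-th entry of column $1$ and see that $D'\in\mathfrak d+\langle w\rangle$. If $1\notin I$ and all $b_j$ vanish, then $D'\in\mathfrak d$. If $1\notin I$ and some $b_j\ne0$, then $\bar W_1\subseteq\bar W_I$. So every $w'\in W_1$ is the first entry of a relation on $\{1\}\cup I$. Add the column $(-b_jw)_j$ to the matrix of $D'$, and then add this relation as a row. The result is an element of $\mathfrak d$ that is congruent to $\pm w'D'$ modulo $w$. Hence $W_1D'\subseteq\mathfrak d+\langle w\rangle$. In this case the coefficient of $D'$ in $f$ lies in $\langle W_1\rangle$, for degree reasons.

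Therefore $f\equiv wg$ modulo $\mathfrak d$, with $g$ multihomogeneous of smaller degree. From $\bar w\,\varphi(g)=0$ we get $\varphi(g)=0$, so $g\in\mathfrak d$ by induction.
\end{proof}

\begin{lemma}\label{le:radical}
The ideal $\mathfrak s=\langle\bar ww'-\bar w'w\mid w,w'\in W_i,\ 1\le i\le m\rangle$ of $\Sym(W\oplus W_1\oplus\dots\oplus W_m)$ is radical.
\end{lemma}

\begin{proof}
The zero set $X$ of $\mathfrak s$ consists of the tuples of functionals $(x,y_1,\dots,y_m)$ such that, for each $i$, the functional $y_i$ and the pull-back of $x$ to $W_i$ are linearly dependent. Let $f\neq 0$ be multihomogeneous and vanish on $X$. We show $f\in\mathfrak s$ by induction on $\sum\dim W_i$, and then on $\deg f$.

Since $X$ contains all points $(x,0,\dots,0)$, we may assume that $f$ has positive degree in $W_1$. In a point of $X$ with $y_1=0$ we can replace $y_1$ by any multiple of a suitable nonzero functional. So no component of $X$ lies in $\{y_1=0\}$, and a general $w\in W_1$ vanishes identically on no component.

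The ideal $\mathfrak s+\langle w,\bar w\rangle$ is radical, by induction applied to $W/\CC\bar w$ and $W_1/\CC w$. Thus $f\equiv wg_1+\bar wg_2$ modulo $\mathfrak s$, where $g_2\in\langle W_1\rangle$ for degree reasons. As $\bar wW_1\subseteq\mathfrak s+\langle w\rangle$, we obtain $f\equiv wg$ modulo $\mathfrak s$, with $g$ multihomogeneous of smaller degree. By the choice of $w$, the polynomial $g$ vanishes on $X$. Hence $g\in\mathfrak s$.
\end{proof}

\section{Multiview Ideals}\label{sec:main}

A \emph{pinhole camera} is a map $\PP^N\dashrightarrow\PP^{N-1}$ given by an $N\times(N+1)$ matrix of rank $N$. Let $\mathcal C=(C_1,\dots,C_m)$ be an arrangement of such cameras, and let $c_i\in V$ span the kernel of $C_i$. These \emph{centers} are allowed to coincide. The \emph{multiview variety of $k$-flats} $\LC$ is the closure of the image of
$$\Upsilon_{\mathcal C}:\GG(k,N)\dashrightarrow\GG(k,N-1)^m,\qquad L\mapsto(C_1\cdot L,\dots,C_m\cdot L).$$
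We represent a $k$-flat in $\PP^{N-1}$ by a decomposable $p$-form $\ell_i$ on $\CC^N$. Let $R$ be the polynomial ring in the coordinates of $\ell_1,\dots,\ell_m$ modulo the Pl\"ucker relations. We regard $\II(\LC)$ as an ideal of $R$. If $p=1$, there are no Pl\"ucker relations.

The pull-back $h_i:=C_i^*\ell_i$ represents the \emph{back-projected flat} $H_i$, a $(k+1)$-flat through $c_i$. Clearly $\LC$ is contained in
$$\VC:=\{\ell\mid H_1,\dots,H_m\text{ contain a common $k$-flat}\}.$$
A \emph{$1$-contraction} of a $p$-form $h$ is a linear form $h(\cdot,v_2,\dots,v_p)$, and a \emph{$2$-contraction} is a $2$-form $h(\cdot,\cdot,v_3,\dots,v_p)$, where the $v$'s are standard basis vectors. The \emph{incidence forms} are the coordinates of
\begin{equation}\label{eq:incidence}
h_i\wedge\theta_j\qquad\text{and}\qquad h_i\wedge u_j\wedge u_l\qquad(i,j,l\text{ distinct}),
\end{equation}
where $\theta_j$ is a $2$-contraction of $h_j$, and $u_j,u_l$ are $1$-contractions of $h_j,h_l$. They generate the \emph{incidence ideal} $\mathfrak a\subseteq R$. If all $H_i$ contain a $k$-flat $L$, then the forms \eqref{eq:incidence} are $(q+1)$-forms on the $q$-dimensional space $V/L$. So $\mathfrak a$ vanishes on $\VC$. If $p=1$, there are no $2$-contractions and $\mathfrak a=I_3(M(\ell))$.

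We begin with lines in $\PP^3$. Suppose that the centers indexed by $I=\{1,2,3,4\}$ are distinct and lie on a line $E$. Choose vectors $s_1,s_2$ that span a line disjoint from $E$, and put $[ij]:=h_i(s_1)h_j(s_2)-h_i(s_2)h_j(s_1)$. Let $\langle ij\rangle$ be the determinant of $c_i,c_j$ in a fixed basis of $E$. We define
$$Q_I:=\langle14\rangle\langle23\rangle\,[13][24]-\langle13\rangle\langle24\rangle\,[14][23],$$
and likewise for any other collinear quadruple. The equation $Q_I=0$ says that the four planes $H_i$ meet the auxiliary line in points with the same cross-ratio as the centers. Constraints for collinear cameras go back to \cite{BRST23,BDGRS24}. The point of the next theorem is that nothing else is needed, however the collinear quadruples overlap.

\begin{theorem}\label{thm:lines}
Let $N=3$ and $k=1$, and let the centers be distinct. Then $\II(\LC)$ is minimally generated by the $4\binom m3$ minors of size $3$ of $M(\ell)$ and one quartic $Q_I$ for every set $I$ of four collinear centers. Moreover, there is an irredundant prime decomposition
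$$I_3(M(\ell))=\II(\LC)\cap\bigcap_E\mathfrak p_E,\qquad\mathfrak p_E:=\langle h_i(v)\mid v\in E,\ 1\le i\le m\rangle,$$
where $E$ runs over the lines that contain at least four centers.
\end{theorem}

For example, take the centers $e_4,\ e_1,\ e_1+e_4,\ e_1-e_4$ and $(s_1,s_2)=(e_2,e_3)$. Then $-Q_I=[13][24]+[14][23]$ is the quartic computed by elimination in \cite[Section 2]{BRST23}. A square $4\times4$ grid of cameras has ten collinear quadruples, so its ideal is minimally generated by $2240$ cubics and $10$ quartics.

We turn to general $k$ and $N$. For a nonempty set $I\subseteq\{1,\dots,m\}$ let $E_I:=\operatorname{span}\{c_i\mid i\in I\}$ and $r_I:=\rk E_I$. Choose a basis $a^{(1)},\dots,a^{(d)}$ of the space of linear dependencies $\sum_{i\in I}a_ic_i=0$, where $d=|I|-r_I$. For vectors of variables $y_i\in\CC^q$ we form the $qd\times|I|$ block matrix
$$A_I(y):=\big[\,a^{(j)}_i\,y_i\,\big]_{1\le j\le d,\ i\in I}.$$
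By construction,
\begin{equation}\label{eq:kernel}
A_I(y)\lambda=0\iff\text{some linear map }E_I\to\CC^q\text{ sends }c_i\text{ to }\lambda_iy_i\text{ for all }i\in I.
\end{equation}
Let $\EE_I$ be the span of the $|I|\times|I|$ minors of $A_I(y)$. It consists of multilinear forms in the $y_i$ with $i\in I$, and it is zero if $qd<|I|$. By the Cauchy--Binet formula, it does not depend on the chosen basis, and it is stable under applying one $q\times q$ matrix to all $y_i$. Fix a complement $F_I$ of $E_I$ in $V$, and set
$$\mathfrak b_I:=\big\langle f\big((y_S(h_i))_{i\in I}\big)\ \big|\ f\in\EE_I,\ S\in\CC^{(N+1)\times q}\text{ has its columns in }F_I\big\rangle\subseteq R .$$

\begin{theorem}\label{thm:main}
For all $1\le k\le N-2$ and every arrangement $\mathcal C$ of pinhole cameras,
$$\II(\LC)=\mathfrak a+\sum_{I:\ r_I\le k+1,\ |I|\le2r_I}\mathfrak b_I .$$
\end{theorem}

\begin{remark}
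To list finitely many generators of $\mathfrak b_I$, write the columns of $S$ in a basis of $F_I$ with indeterminate coordinates and extract coefficients. If $r_I=k+1$, a single $S$ whose columns form a basis of $F_I$ is enough, because $y_{Sg}(h)=\adj(g)\,y_S(h)$ by \eqref{eq:adj}.
\end{remark}

\begin{corollary}\label{cor:views}
The ideal $\II(\LC)$ is generated by multilinear forms in at most $2k+2$ views. For all $1\le k\le N-2$ there is an arrangement with distinct centers for which polynomials in at most $2k+1$ views do not even define $\LC$ as a set.
\end{corollary}

Our last result in this section describes what the incidence forms define on their own. Let $\mathcal F$ be the set of flats of rank at most $k+1$ that are spanned by centers, including the empty flat. For $E\in\mathcal F$ let $n(E)$ be the number of indices $i$ with $c_i\in E$, and put
$$\delta(E):=p\cdot n(E)-q\cdot\rk E .$$
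We call $E$ \emph{crowded} if $\delta(E)\ge\delta(E')$ for all $E'\in\mathcal F$ contained in $E$. Let $X_E$ be the closure of the set of $\ell$ for which the $H_i$ contain a common $k$-flat $L$ such that the centers on $L$ span $E$. The empty flat is crowded, and $X_\emptyset=\LC$.

\begin{theorem}\label{thm:incidence}
For every arrangement we have $\mathfrak a=\II(\VC)$. Suppose that the centers are not all equal. Then $E\mapsto X_E$ is a bijection from the crowded flats to the irreducible components of $\VC$. In particular, $\II(\LC)=\mathfrak a$ if and only if $\delta(E)<0$ for every nonempty $E\in\mathcal F$.
\end{theorem}

For lines in $\PP^3$ the last condition says that the centers are distinct and no four are collinear. For lines in $\PP^N$ with $N\ge4$ it says that they are distinct and no three are collinear.

\subsection{Proofs of auxiliary results}

Let $\widetilde R$ be the coordinate ring of the variety of $m$-tuples $(h_1,\dots,h_m)$ of decomposable $p$-forms on $V$. Let $\mathfrak c\subseteq\widetilde R$ be generated by the linear forms $h_i(c_i,v_2,\dots,v_p)$. The substitution $h_i=C_i^*\ell_i$ gives
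\begin{equation}\label{eq:R}
R\cong\widetilde R/\mathfrak c .
\end{equation}
Indeed, let $D_i$ be a right inverse of $C_i$. Then $C_i^*D_i^*$ is a linear projection onto the forms annihilated by $c_i$, and it preserves decomposability. So every $P\in\widetilde R$ is congruent modulo $\mathfrak c$ to $P((C_i^*D_i^*h_i)_i)$, which is zero if $P$ maps to zero in $R$.

Let $T:=\CC[B,y_1,\dots,y_m]$, where $B$ is a $q\times(N+1)$ matrix of variables and each $y_i$ is a vector of $q$ variables. We define
$$\psi:\widetilde R\to T,\qquad h_i(v_1,\dots,v_p)\mapsto\det[y_i,Bv_1,\dots,Bv_p].$$
In words, $\psi$ substitutes for the $h_i$ the pull-backs under $B$ of arbitrary $p$-forms on $\CC^q$. By \eqref{eq:yS} and \eqref{eq:adj},
\begin{equation}\label{eq:psiyS}
\psi(y_S(h_i))=\adj(BS)\,y_i .
\end{equation}

We first compute the kernel of $\psi$. The analogous ideal for concurrent lines in $\PP^3$ was determined by Ponce, Sturmfels and Trager \cite{PST17}.

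\begin{proposition}\label{prop:kernel}
The kernel of $\psi$ is generated by the incidence forms.
\end{proposition}

\begin{proof}
The incidence forms lie in the kernel, because every $(q+1)$-form on $\CC^q$ is zero.

Let $U_1,\dots,U_m$ be $p\times(N+1)$ matrices of variables, stacked to form a matrix $U$, and let $\Gamma:=\SL_p^m$. Taking $h_i$ to be the wedge product of the rows of $U_i$ identifies $\widetilde R$ with $\CC[U]^\Gamma$, by Lemma~\ref{le:cov}(3) with $j=0$. The kernel of $\psi$ is multihomogeneous. Let $P\neq0$ be a multihomogeneous element of it. After relabeling, $P$ has positive degree in $h_1$, so $P\in I_p(U_1)$. At a point where $U$ has rank at most $q=p+1$, all $U_i$ factor through one $q\times(N+1)$ matrix, and so $P$ vanishes there. By Lemma~\ref{le:minors}, $P$ lies in the ideal of $\CC[U]$ generated by the coordinates of the forms $h_1\wedge u\wedge u'$, where $u$ is a row of $U_j$, $u'$ is a row of $U_l$, and $1<j\le l$.

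Fix $j$, $l$ and one coordinate. If $j<l$, the corresponding generators span the image of the $\Gamma$-equivariant map from $\bigwedge^{p-1}\CC^p\otimes\bigwedge^{p-1}\CC^p$ to $\CC[U]$ that sends $\alpha\otimes\beta$ to this coordinate of
$$h_1\wedge\det[U_j(\cdot),\alpha]\wedge\det[U_l(\cdot),\beta].$$
The case $j=l$ occurs only for $p\ge2$. There we use the map that sends $\alpha\in\bigwedge^{p-2}\CC^p$ to the coordinate of $h_1\wedge\det[U_j(\cdot),U_j(\cdot),\alpha]$.

Since $P$ is invariant and taking invariants is exact, $P$ is a sum of such expressions in which $\alpha\otimes\beta$, respectively $\alpha$, is replaced by a $\Gamma$-equivariant polynomial function of $U$. We apply Lemma~\ref{le:cov}(3) to each factor of $\Gamma$. Up to coefficients in $\widetilde R$, we may then take $\alpha$ to be a wedge product of columns of $U_j$, and $\beta$ a wedge product of columns of $U_l$. The determinants above become contractions of $h_j$ and $h_l$, so the expressions become incidence forms.
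\end{proof}

Next we study two ideals of $T$. Let $\mathfrak s$ be generated by the $2\times2$ minors of the $q\times2$ matrices $[\,Bc_i\ \ y_i\,]$. Let $\mathfrak j$ be the ideal of all polynomials that vanish at the points $(B,\lambda_1Bc_1,\dots,\lambda_mBc_m)$, with $B$ and $\lambda$ arbitrary. The expansion along sparse columns in the next proof is familiar from the point case \cite{AST13,APT21}.

\begin{lemma}\label{le:upstairs}
\begin{enumerate}
\item We have $\mathfrak j=\mathfrak s+\sum_{|I|\le2r_I}\EE_IT$.
\item If $f\in\EE_I$ and $v\in E_I$, then the entries of $f\cdot Bv$ lie in $\mathfrak s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the space of linear forms in $B$. Let $W_i$ be the space of linear forms $\phi(y_i)$, mapped to $W$ by $\phi(y_i)\mapsto\phi(Bc_i)$. Add the space $W_0:=W$ with the identity map. The ideal $\mathfrak j$ is homogeneous in $B$ and in each $y_i$. By Lemma~\ref{le:focal} it is generated by the focal determinants on subsets $I\subseteq\{0,\dots,m\}$. Clearly $\mathfrak s\subseteq\mathfrak j$.

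Suppose that $0\in I$. The relations on $I$ are spanned by the rows with $\phi(y_i)$ in one column $i\ne0$, with $-\phi(Bc_i)$ in column $0$, and with zeros elsewhere. Among $|I|$ such rows, two belong to the same index $i$. Laplace expansion along these two rows shows that the determinant lies in $\mathfrak s$.

Suppose that $0\notin I$. A row $(\phi_i(y_i))_{i\in I}$ is a relation if and only if $\sum_i\phi_i\otimes c_i=0$. So the relations are spanned by the rows of $A_I(y)$, and the focal determinants on $I$ span $\EE_I$.

Now assume $|I|>2r_I$. Choose $I_0\subset I$ indexing a basis of $E_I$. As a basis of dependencies take, for each $j\in I\setminus I_0$, the one that expresses $c_j$ in this basis. Then column $j$ of $A_I(y)$ is zero outside the block of rows that belongs to $j$. There are $|I|-r_I>|I|/2$ blocks, so a given minor of size $|I|$ uses at most one row from some block $j$. Expanding along column $j$, we find that the minor is zero or a multiple of a focal determinant on $I\setminus\{j\}$. Item 1 follows by induction on $|I|$.

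For item 2 we may assume that $1\in I$, that $v=c_1$, and that $f$ is a minor with columns $\mathbf y_i$, $i\in I$. Let $\mathbf b_i$ be obtained from $\mathbf y_i$ by substituting $Bc_i$ for $y_i$. Then $\sum_{i\in I}\mathbf b_i=0$. For every linear form $\phi$ on $\CC^q$ we have, modulo $\mathfrak s$,
$$\phi(Bc_1)\,\mathbf y_1\equiv\phi(y_1)\,\mathbf b_1=-\phi(y_1)\sum_{i\ne1}\mathbf b_i .$$
So $\phi(Bc_1)f$ is congruent to a combination of determinants that contain both columns $\mathbf b_i$ and $\mathbf y_i$ for some $i$. These lie in $\mathfrak s$, by Laplace expansion along the two columns.
\end{proof}

The group $G:=\GL_q$ acts on $T$ by
$$(g\cdot f)(B,y_1,\dots,y_m):=f\big(g^{-1}B,\ \adj(g)y_1,\dots,\adj(g)y_m\big).$$
For $f\in\EE_I$ and $S\in\CC^{(N+1)\times q}$ we put $f_S:=f\big((\adj(BS)y_i)_{i\in I}\big)\in T$.

\begin{lemma}\label{le:invariants}
We have $\psi(\widetilde R)=T^G$ and $\psi(\mathfrak c)=\mathfrak s^G$. The ideal $(\EE_IT)^G$ of $T^G$ is generated by the $f_S$ with $f\in\EE_I$ and $S$ arbitrary.
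\end{lemma}

\begin{proof}
The map $w_1\wedge\dots\wedge w_p\mapsto\det[y_i,w_1,\dots,w_p]$ is a $G$-isomorphism from $\bigwedge^p\CC^q$ to the space of linear forms in $y_i$. So each multigraded piece of $\CC[y]$ is a quotient of a tensor power of $\bigwedge^p\CC^q$, and hence a polynomial representation. By Lemma~\ref{le:cov}(1) and (2), the algebra $T^G=(\CC[B]\otimes\CC[y])^G$ is generated by the polynomials $\det[y_i,Bv_1,\dots,Bv_p]$. This is the first claim.

Let $\UU\subset T$ be any finite-dimensional polynomial subrepresentation. Multiplication is an equivariant surjection $\CC[B]\otimes\UU\otimes\CC[y]\to\UU T$, so it is surjective on invariants. By Lemma~\ref{le:cov}(2), the ideal $(\UU T)^G$ of $T^G$ is generated by the image of $\Cov(\UU)$.

For $\UU=\EE_I$ this image is spanned by the $f_S$, by Lemma~\ref{le:cov}(1). The span of the $2\times2$ minors of $[\,Bc_i\ \ y_i\,]$ is the image of $\bigwedge^{p-1}\CC^q$ under the equivariant map $w_2\wedge\dots\wedge w_p\mapsto\det[y_i,Bc_i,w_2,\dots,w_p]$. For this span, the image of the covariants is spanned by the polynomials $\det[y_i,Bc_i,Bv_2,\dots,Bv_p]$. These are the images of the generators of $\mathfrak c$.
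\end{proof}

\subsection{Proofs of the main results}

Combining \eqref{eq:R}, Proposition~\ref{prop:kernel} and Lemma~\ref{le:invariants}, we see that $\psi$ induces an isomorphism
\begin{equation}\label{eq:iso}
R/\mathfrak a\ \cong\ T^G/\mathfrak s^G .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For general $B$ the kernel $L$ of $B$ is a general $k$-flat. The form $\det[Bc_i,B(\cdot),\dots,B(\cdot)]$ then represents the span of $L$ and $c_i$, which is the $i$-th back-projected flat of $\Upsilon_{\mathcal C}(L)$. So a multihomogeneous $P\in\widetilde R$ vanishes on $\LC$ if and only if $\psi(P)\in\mathfrak j$. Hence \eqref{eq:iso} identifies $\II(\LC)/\mathfrak a$ with $\mathfrak j^G/\mathfrak s^G$. By Lemma~\ref{le:upstairs}(1), Lemma~\ref{le:invariants} and exactness of invariants, this ideal is generated by the $f_S$ with $f\in\EE_I$, $|I|\le2r_I$ and $S$ arbitrary.

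We first restrict $S$. Write $S=S'+S''$, where the columns of $S'$ lie in $F_I$ and those of $S''$ lie in $E_I$. Let $f_1,\dots,f_t$ be a basis of $\EE_I$. There are polynomials $\rho_\nu$ on $q\times q$ matrices with $f((\adj(g)y_i)_i)=\sum_\nu\rho_\nu(g)f_\nu$. Hence
$$f_S-f_{S'}=\sum_\nu\big(\rho_\nu(BS)-\rho_\nu(BS')\big)f_\nu .$$
Each coefficient lies in the ideal generated by the entries of $BS''$. By Lemma~\ref{le:upstairs}(2), the invariant $f_S-f_{S'}$ lies in $\mathfrak s^G$. So we only need matrices $S$ with columns in $F_I$.

We then restrict $I$. If $r_I>k+1$, such an $S$ has rank less than $q$. So $\adj(BS)$ has rank at most one for every $B$, and the vectors $\adj(BS)y_i$ are multiples of a single vector $z$. For a nonzero linear form $\phi$ on $E_I$, the vector $(\phi(c_i))_{i\in I}$ is nonzero and lies in the kernel of $A_I(z,\dots,z)$. Thus $f(z,\dots,z)=0$, and $f_S=0$ by multilinearity.

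By \eqref{eq:psiyS}, the remaining $f_S$ are the images of the generators of the ideals $\mathfrak b_I$ in the statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:views}]
The incidence forms involve at most $3\le2k+2$ views. So the first claim follows from Theorem~\ref{thm:main}.

For the second, write $V=E\oplus F$ with $E=\CC^{k+1}$ and $F=\CC^q$. Let $m=2k+2$ and
$$c_i=(1,i,\dots,i^k)\in E,\qquad y_i=(1,i^{k+1},0,\dots,0)\in F .$$
Let $\ell$ be the tuple with back-projected flats $H_i=E\oplus\CC y_i$. If $S$ is the inclusion of $F$, then $y_S(h_i)$ is a nonzero multiple of $y_i$.

Suppose that a linear map $E\to F$ sends $c_i$ to $\lambda_iy_i$ for all $i$. Its first two coordinates give polynomials $g_1,g_2$ of degree at most $k$ with $g_1(i)=\lambda_i$ and $g_2(i)=i^{k+1}\lambda_i$. The polynomial $t^{k+1}g_1-g_2$ has degree at most $2k+1$ and has $2k+2$ roots. So $g_1=0$ and $\lambda=0$. By \eqref{eq:kernel}, some element of $\mathfrak b_{\{1,\dots,m\}}$ does not vanish at $\ell$. Hence $\ell\notin\LC$.

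Now let $J$ be a set of $2k+1$ indices. Define $g_1,g_2$ of degree at most $k$ by
$$\prod_{j\in J}(t-j)=t^{k+1}g_1(t)-g_2(t),$$
and let $\alpha:E\to F$ be the linear map with $\alpha c_i=(g_1(i),g_2(i),0,\dots,0)$. For $i\in J$ we have $\alpha c_i=g_1(i)y_i$. Here $(-1)^kg_1(i)$ is the $k$-th elementary symmetric function of the positive numbers in $J\setminus\{i\}$, so it is not zero. For $i\notin J$ we also have $\alpha c_i\ne0$, since $i$ is not a root of the product. So for $\varepsilon\ne0$ the $k$-flat $L_\varepsilon=\{v+\varepsilon\alpha v\mid v\in E\}$ contains no center. For $i\in J$ the span of $L_\varepsilon$ and $c_i$ is $L_\varepsilon\oplus\CC y_i$, which tends to $H_i$ as $\varepsilon\to0$. Therefore every polynomial in $\II(\LC)$ that involves only the views in $J$ vanishes at $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
We know that $\mathfrak a\subseteq\II(\VC)$. Let $P\in\widetilde R$ be multihomogeneous and vanish on $\VC$, and let $(B,y)$ be a zero of $\mathfrak s$. Choose a $k$-flat $L\subseteq\ker B$. The decomposable form $h_i=\det[y_i,B(\cdot),\dots,B(\cdot)]$ is annihilated by $L$ and by $c_i$. So it is a multiple, possibly zero, of the form of a $(k+1)$-flat through $L$ and $c_i$. Hence $\psi(P)$ vanishes at $(B,y)$. By Lemma~\ref{le:radical} we get $\psi(P)\in\mathfrak s^G$, and by \eqref{eq:iso} the class of $P$ lies in $\mathfrak a$. This proves $\mathfrak a=\II(\VC)$.

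To find the components, consider
$$\ZZ:=\{(L,H_1,\dots,H_m)\mid L\subset H_i\text{ and }c_i\in H_i\text{ for all }i\}.$$
It is the disjoint union over $E\in\mathcal F$ of the sets $\ZZ_E$ on which the centers lying on $L$ span $E$. On $\ZZ_E$, the flat $L$ runs through a dense open subset of the Grassmannian of $k$-flats containing $E$. The flat $H_i$ is determined by $L$ if $c_i\notin E$, and it moves in a $\PP^p$ if $c_i\in E$. So $\ZZ_E$ is irreducible of dimension
$$q(k+1-\rk E)+p\,n(E)=q(k+1)+\delta(E).$$

If $\overline{\ZZ_E}$ is not a component of $\ZZ$, it is properly contained in some $\overline{\ZZ_{E'}}$. Then $E'\subseteq E$ and $\delta(E')>\delta(E)$, so $E$ is not crowded. Conversely, let $\overline{\ZZ_E}$ be a component, and let $E'\subseteq E$ be in $\mathcal F$. Then $\overline{\ZZ_E}$ is also a component of $\ZZ\cap\{L\supseteq E'\}$. This set lies in the irreducible variety of all tuples with $E'\subseteq L\subset H_i$, which has dimension $q(k+1-\rk E')+pm$. It is locally cut out there by $p$ equations for each $i$ with $c_i\notin E'$. So all its components have dimension at least $q(k+1)+\delta(E')$, and $\delta(E)\ge\delta(E')$. Thus the components of $\ZZ$ are the $\overline{\ZZ_E}$ with $E$ crowded.

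The projection $\ZZ\to\VC$ is surjective and maps $\overline{\ZZ_E}$ onto $X_E$. Its fiber is a single point whenever two of the $H_i$ differ, because then $L$ is their intersection. This happens at a general point of every component. Indeed, a nonempty crowded $E$ has $\delta(E)\ge0$ and hence $n(E)\ge2$. For $E=\emptyset$, a general $L$ misses the line through two distinct centers. So the varieties $X_E$ with $E$ crowded do not contain each other, and they are the components of $\VC$.

Finally, a nonempty crowded flat exists if and only if $\delta(E)\ge0$ for some nonempty $E\in\mathcal F$. To see the ``if'' part, take a nonempty $E$ that maximizes $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Here $q=2$, and $\EE_I\ne0$ requires $2(|I|-r_I)\ge|I|$. So only sets with $|I|=2r_I\le4$ contribute in Theorem~\ref{thm:main}. As the centers are distinct, these are the collinear quadruples. For such an $I$ the space $\EE_I$ is spanned by $\det A_I(y)$, and $\EE_J=0$ for $J\subsetneq I$.

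Replace $[ij]$ by $\det[y_i,y_j]$ in the definition of $Q_I$. The resulting multilinear form is not zero, as one sees by setting $y_1=y_3$, and it vanishes for $y_i=Bc_i$. By Lemma~\ref{le:upstairs}(1) it spans $\EE_I$. For $S=[\,s_1\ s_2\,]$ we have $\det[y_S(h_i),y_S(h_j)]=[ij]$. Taking $F_I=\operatorname{span}\{s_1,s_2\}$, the remark after Theorem~\ref{thm:main} gives $\mathfrak b_I=\langle Q_I\rangle$. So the minors and the $Q_I$ generate $\II(\LC)$.

We have $\delta(E)=-1$ for a center and $\delta(E)=n(E)-4$ for a line. So the nonempty crowded flats are the lines $E$ with at least four centers. For these, $X_E$ consists of the tuples in which all planes contain $E$, and its ideal is $\mathfrak p_E$. The decomposition now follows from Theorem~\ref{thm:incidence}.

It remains to prove minimality. The four minors of a triple of views are, up to sign, the coordinates of the intersection point of three back-projected planes. A general point of $\PP^3$ arises in this way, so the four minors are linearly independent. Linear forms that vanish on $E_I$ can take arbitrary values on $s_1,s_2$. So $Q_I$ is not in $\mathfrak p_{E_I}$, and hence not in $I_3(M(\ell))$. Generators of the same degree that belong to different sets of views have different multidegrees. Therefore none of the generators is redundant.
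\end{proof}

\section{Universality}\label{sec:universal}

For points, multilinear equations suffice for cameras with centers of any dimension, by Lemma~\ref{le:focal}. We show that this fails for lines. In this section a camera is a map $\PP^N\dashrightarrow\PP^2$ given by a $3\times(N+1)$ matrix of rank $3$. The variety $\LC\subseteq(\PP^2)^m$ is the closure of the image of $\GG(1,N)$, with image lines represented by their equations.

Call a finite set $\mathcal N$ of nonconstant monomials in $x_1,\dots,x_n$ a \emph{program} if it contains the variables and each of its other members is a product of two members. Every finite set of nonconstant monomials lies in a program.

\begin{theorem}\label{thm:universal}
Let $f_1,\dots,f_s$ be nonzero forms of the same degree $d$ in the span of a program $\mathcal N$. Let $Y\subseteq\CC^s$ be the closure of the image of $f=(f_1,\dots,f_s)$. For $N=2|\mathcal N|+3$ there is an arrangement $\mathcal C$ of at most $4|\mathcal N|+s+3$ cameras $\PP^N\dashrightarrow\PP^2$ such that
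$$Y=\big\{y\in\CC^s\ \big|\ \big([y_1:0:-1],\dots,[y_s:0:-1],[0:0:1],\dots,[0:0:1]\big)\in\LC\big\}.$$
\end{theorem}

So the cone over any unirational projective variety is an affine linear slice of a line multiview variety.

\begin{corollary}\label{cor:exponential}
For every $t\ge1$ there is an arrangement of at most $12t+14$ cameras $\PP^{6t+7}\dashrightarrow\PP^2$ such that $\LC$ is not the zero set of polynomials of degree less than $2^t$.
\end{corollary}

\begin{proof}
The monomials $x_1,x_2$ and $x_1^{2^j},\ x_2^{2^j},\ x_1^{2^j-1}x_2$ for $1\le j\le t$ form a program of size $3t+2$. Take $d=2^t$ and $f=(x_1^d,x_1^{d-1}x_2,x_2^d)$. Then $Y$ is the surface defined by the irreducible polynomial $y_2^d-y_1^{d-1}y_3$. Equations for $\LC$ restrict to equations for $Y$, and restriction does not raise their degrees.
\end{proof}

The proof of the theorem adapts von Staudt's classical encoding of multiplication by incidences. Since $\LC$ is a closure, the incidences hold only approximately, and we have to control the errors.

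\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Name the coordinates of $\PP^N$ by $\xi,\xi',\eta,\eta'$ and $\gamma_z,\gamma_z'$ for $z\in\mathcal N$. Extend $z\mapsto\gamma_z$ linearly to the span of $\mathcal N$. We write a camera as a triple $(\alpha,\beta;\kappa)$ of independent linear forms. It maps a line $L$ to $[a:b:-1]$ if and only if $\alpha,\beta$ are independent on $L$ and $\kappa=a\alpha+b\beta$ on $L$. The arrangement consists of the following cameras:
\begin{enumerate}
\item[(i)] $(\eta,\eta';\gamma_{f_j})$ for $j=1,\dots,s$;
\item[(ii)] $(\xi,\eta';\eta)$, $(\xi',\eta;\eta')$ and $(\xi+\xi',\eta;\eta+\eta')$;
\item[(iii)] $(\xi,\eta';\gamma_z)$, $(\xi',\eta;\gamma_z')$ and $(\xi+\xi',\eta;\gamma_z+\gamma_z')$ for each $z\in\mathcal N$;
\item[(iv)] $(\gamma_v+\xi',\eta;\gamma_z+\gamma_w')$ for each $z\in\mathcal N$ that is not a variable, where $z=vw$ is a fixed factorization in $\mathcal N$.
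\end{enumerate}
Let $\iota(y)$ be the tuple in the statement.

Given $x\in\CC^n$ and $t\ne0$, consider the line defined by
$$\eta=t^d\xi,\qquad\eta'=t^d\xi',\qquad\gamma_z=z(tx)\,\xi,\qquad\gamma_z'=z(tx)\,\xi'.$$
Its images are of the form $[a:0:-1]$, where $a$ equals $f_j(x)$ in (i), $t^d$ in (ii), $z(tx)$ in (iii) and $w(tx)$ in (iv). Letting $t\to0$ gives $\iota(f(x))\in\LC$. Hence $\iota(Y)\subseteq\LC$.

Conversely, let $\iota(y)\in\LC$. The Zariski and Euclidean closures of a constructible set agree. So there is a sequence of lines, on each of which $\xi,\xi'$ are independent, whose images converge to $\iota(y)$. All asymptotic notation refers to this sequence. We write the restriction of a linear form to the line as a vector in $\CC^2$, with $\xi=(1,0)$ and $\xi'=(0,1)$. After dropping finitely many lines, each camera gives an equation $\kappa=a\alpha+b\beta$ with $\alpha,\beta$ independent. Here $(a,b)\to(y_j,0)$ in (i), and $(a,b)\to(0,0)$ otherwise.

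Write $\eta=(\varepsilon,\varepsilon_2)$ and $\eta'=(\varepsilon_3,\varepsilon_4)$. We have $\varepsilon\ne0$, because $\xi'$ and $\eta$ are independent. The three cameras in (ii) give
$$\varepsilon_2=o(1)\,\varepsilon_4,\qquad\varepsilon_3=o(1)\,\varepsilon,\qquad\varepsilon+\varepsilon_3-\varepsilon_2-\varepsilon_4=o(1)(\varepsilon-\varepsilon_2).$$
Hence $\varepsilon_4=(1+o(1))\varepsilon$, and both $\eta$ and $\eta'$ are $O(\varepsilon)$. So the term $b\beta$ is $o(\varepsilon)$ for every camera.

The first two cameras in (iii) now give $\gamma_z=(a_z,0)+o(\varepsilon)$ and $\gamma_z'=(0,a_z')+o(\varepsilon)$, with $a_z,a_z'\to0$. The third gives $a_z'=a_z+o(\varepsilon)$. The camera in (iv) gives $(a_z,a_w)=a\cdot(a_v,1)+o(\varepsilon)$. Since $a_v$ is bounded, it follows that
$$a_z=a_va_w+o(\varepsilon).$$
Put $\tilde x:=(a_{x_1},\dots,a_{x_n})$. All $a_z$ are bounded, so induction on the degree shows $a_z=z(\tilde x)+o(\varepsilon)$ for every $z\in\mathcal N$. Finally, the first coordinate of the equation for (i) reads $f_j(\tilde x)=y_j\varepsilon+o(\varepsilon)$. So $y$ is the limit of $f(\tilde x)/\varepsilon$. Since $Y$ is a closed cone, $y\in Y$.
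\end{proof}

\section{Conclusions}

For pinhole cameras, the constraints on images of a $k$-flat have two sources. The back-projected flats must contain a common $k$-flat, which is a condition on two and three views. In addition, centers that lie in a common $k$-flat impose conditions on at most $2k+2$ views. Together these generate the prime ideal for every arrangement. By Corollary~\ref{cor:exponential}, there is no polynomial bound on the degree once larger centers are admitted.

Two questions are not answered here. We proved that our generators are minimal only for lines in $\PP^3$ with distinct centers, and in general the list in Theorem~\ref{thm:main} can be redundant. We also did not address the problem, raised in \cite{BDGRS24}, of finding a universal Gr\"obner basis for line multiview ideals.

\end{document}
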